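\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sur}{\operatorname{Sur}}
\newcommand{\Spr}{\mathrm{Spr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Kl}{\mathcal K\ell}
\newcommand{\ba}{\mathbf a}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The purity locus of degenerate matrix Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the cohomology of a twisted matrix hyper-Kloosterman sum with arbitrary, possibly singular, coefficients is pure. For the sums $\sum_x\psi(\tr(ax+bx^{-1}))$ we find the Frobenius eigenvalues in every degree, for every pair of matrices $a,b$.
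\end{abstract}

\section{Introduction}

Let $\psi$ be a nontrivial additive character of a finite field $\mathbb F_q$, let $m\geq2$, and let $\chi_1,\dots,\chi_m$ be characters of $\mathbb F_q^\times$. Let $X\subset GL_n^m$ be the variety $x_1\cdots x_m=1$. To a tuple $\ba=(a_1,\dots,a_m)$ of matrices in $M_n(\mathbb F_q)$ we attach the function $f(x)=\sum_i\tr(a_ix_i)$, the sum
\[K(\ba)=\sum_{x\in X(\mathbb F_q)}\psi(f(x))\prod_{i=1}^m\chi_i(\det x_i),\]
and its cohomology
\[H^*(\ba)=H^*_c(X_{\overline{\mathbb F}_q},\cL),\qquad \cL=\cL_\psi(f)\otimes\bigotimes_{i=1}^m\cL_{\chi_i}(\det x_i).\]
If a Frobenius eigenvalue on $H^i$ has absolute value $q^{(i+w)/2}$, we call $w$ its \emph{excess}. The cohomology is \emph{pure of weight $w$} if every excess equals $w$.

For $m=2$, trivial characters and $\ba=(1,a)$, these are the sums studied by Erd\'elyi and T\'oth \cite{ET}. Erd\'elyi, Sawin and T\'oth \cite[Theorems 1 and 2]{EST} proved that $H^*(1,a)$ is pure of weight $-k$, where $k$ is the multiplicity of the eigenvalue $0$ of $a$, and they found when it lies in the middle degree. Zelingher \cite{Ze} evaluated $K(\ba)$ for all $m$ and all characters when the $a_i$ are invertible. The estimates of Fu and Li \cite{FL} for sums over reductive groups assume a nondegeneracy condition. For two singular matrices, \cite{ET} contains an upper bound, the value of $K(a,0)$ and some examples. To our knowledge neither the sum nor the cohomology has been determined in that case.

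\vspace{1em}

Our results put no condition on the matrices, the characters or the characteristic. To state them, view $\ba$ as a representation $M$ of the cyclic quiver, with arrows $a_i\colon V_i\to V_{i+1}$ for $i\in\mathbb Z/m$. We call such representations \emph{modules}. Put $A=a_m\cdots a_1$. Then $M=M^\times\oplus M^0$, where all arrows of $M^\times$ are invertible and $A$ is nilpotent on $M^0$. The module $M^0$ is a direct sum of \emph{strings}. A string of length $l$ has a basis of homogeneous vectors on which the arrows act by
\[e_l\mapsto e_{l-1}\mapsto\dots\mapsto e_1\mapsto0.\]
It has \emph{type} $(i,j)$ if $e_l\in V_{i+1}$ and $e_1\in V_j$, that is, if it contributes to the cokernel of $a_i$ and to the kernel of $a_j$.

\begin{theorem}\label{thmpurity}
We have $H^*(\ba)\neq0$ if and only if $\chi_i=\chi_j$ whenever $M$ has a string of type $(i,j)$. Assume that this holds.
\begin{enumerate}
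\item $H^*(\ba)$ is pure if and only if the characters $\chi_j$ with $\det a_j=0$ are pairwise distinct. The weight is then $-\sum_jn_j(m_j-1)$, where $mn_j$ is the total length of the strings of type $(j,j)$ and $m_j=\#\{i:\chi_i=\chi_j\}$.
\item $H^*(\ba)$ lies in the middle degree $(m-1)n^2$ if and only if at most one $a_j$ is singular and every nonzero eigenvalue of $A$ has a single Jordan block.
\end{enumerate}
In particular, for trivial characters, $H^*(\ba)$ is pure if and only if at most one $a_j$ is singular.
\end{theorem}

Off the purity locus, eigenvalues in different degrees can cancel, so the sums no longer determine the cohomology. For $m=2$ we compute it nevertheless. Up to a shift and a twist it is the tensor product of the cohomologies of $M^\times$ and $M^0$ (Lemma \ref{split}). The first factor is pure, so its eigenvalues can be read off from \cite{Ze}. If $\chi_1\neq\chi_2$, the second factor has dimension at most one (Lemmas \ref{string} and \ref{rankone}). This leaves the case of trivial characters and $\ba=(a,b)$ with $ba$ nilpotent.

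In that case write $M=M'\oplus M''$, where the strings of $M'$ have $e_1\in V_2$ and those of $M''$ have $e_1\in V_1$. For $l\geq1$ let $\mu'_l$ and $\mu''_l$ be the numbers of strings of $M'$ and $M''$ whose length belongs to $\{l,l+2,l+4,\dots\}$, and put
\[\alpha_l=\min(\mu_l',\mu_l''),\qquad \beta_l=\max(\mu_l',\mu_l''),\qquad d=\mu'_1=\mu''_1.\]
(The last equality holds because $\dim V_1=\dim V_2$.) Match the strings of odd length of $M'$ with those of $M''$, in decreasing order of length. Do the same for the even lengths, adding strings of length $0$ if necessary. Let $\Lambda_i$ be the smaller length in the $i$th of all these pairs.

\begin{theorem}\label{thmpairs}
Let $ba$ be nilpotent and the characters trivial. All Frobenius eigenvalues on $H^*(a,b)$ are powers of $q$. The multiplicity of $q^{\binom n2+j+h}$ on $H^{n^2+j+2h}(a,b)$ is the coefficient of $s^ju^h$ in
\[P(s,u)=\sum_k s^{k_2+2\sum_{l\geq3}k_l}\,u^{E(k)}\prod_{l\geq1}\left[\binom{\alpha_l-k_{l+2}}{k_l-k_{l+2}}_{\!u}\ \prod_{i=k_{l+2}+1}^{k_l}(1+su^{\beta_l-i})\right].\]
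Here $k=(k_l)_{l\geq1}$ runs over the integer sequences with $k_1=d$ and $0\leq k_{l+2}\leq k_l\leq\alpha_l$, the binomial coefficients are Gaussian, and
\[E(k)=\binom{k_2}2-\sum_{l\geq3}k_l+\sum_{l\geq1}(k_{l+1}+k_{l+2})(\alpha_l+\beta_l-k_l).\]
In particular, the number of eigenvalues of excess $j-n$ is the coefficient of $s^j$ in
\begin{equation}\label{eqproduct}
P(s,1)=\prod_i(1+s+\dots+s^{\Lambda_i}).
\end{equation}
\end{theorem}

By the trace formula $K(a,b)=(-1)^nq^{\binom n2}P(-q,q)$. For instance, if $a=b$ is nilpotent of rank one, then
\[P=\bigl(1+s(1+s)u^{n-2}\bigr)\prod_{i=0}^{n-3}(1+su^i),\]
and we recover the value of this sum given in \cite{ET}. We also obtain the true size of the degenerate sums.

\begin{corollary}\label{corsize}
Let the characters be trivial. If $ba$ is nilpotent, then
\[K(a,b)=(-1)^{n+d}q^{\binom n2+\Delta}\bigl(1+O_n(q^{-1})\bigr),\quad \Delta=\binom{d+1}2+\sum_{l\geq2}\alpha_l(\beta_{l-1}+\beta_l+1).\]
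If $a,b$ are arbitrary and $r\geq r'$ are their ranks, then
\[|K(a,b)|\ll_nq^{n^2-r(n-r)-\binom{r-r'+1}2},\]
and this exponent is optimal whenever $r+r'\leq n$.
\end{corollary}

The exponent in \cite[Theorem 1.10]{ET} is $n^2-r(n-r)+\binom{\min(r,n-r)}2$.

\vspace{1em}

The proof of Theorem \ref{thmpairs} uses a geometric description which holds for every $m$. Consider the variety of pairs $(\ba,c)$ such that $A-c$ is nilpotent, and let $\Psi$ be the nearby cycles functor of the function $c$ at $c=0$.

\begin{theorem}\label{thmnearby}
If the characters are trivial and $A$ is nilpotent, then
\[H^{(m-1)n^2+i}(\ba)\cong(R^i\Psi\Ql)_{\ba}\bigl(-(m-1)\tbinom n2\bigr),\]
compatibly with Frobenius, which acts on the right through a chosen lift.
\end{theorem}

The stalk $(R^i\Psi\Ql)_{\ba}$ does not change when an invertible arrow is contracted. So, for trivial characters, Theorem \ref{thmpairs} extends to all tuples with at most two singular matrices. With three or more singular matrices we do not obtain a closed formula for the Betti numbers.

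Several ideas are borrowed. Averaging over unipotent groups is the basic tool of \cite{ET}. The use of the Fourier transform, and the deduction of purity from Springer fibres, follow \cite{EST}. We use Theorem \ref{thmnearby} through Gaitsgory's argument that nearby cycles are central for convolution \cite{Ga}; see also Haines and Ng\^o \cite{HN}. Closely related sheaves, attached to local systems with the same local monodromy at $0$ as the Kloosterman sheaf, were studied by Heinloth \cite{He}. Centrality gives us an upper bound for the Betti numbers, and Borel's localization inequality \cite{Bo} shows that this bound is attained.

\vspace{1em}

Section \ref{sgeom} contains the pure case of Theorem \ref{thmpurity}, the proof of Theorem \ref{thmnearby}, and a stratification for $m=2$. In Section \ref{scomb} we compute the contributions of the strata, and prove Theorem \ref{thmpairs}, Corollary \ref{corsize} and the rest of Theorem \ref{thmpurity}.

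\section{Geometric arguments}\label{sgeom}

Call a module \emph{balanced of size $n$} if all the $V_i$ have dimension $n$. For such a module, $X(M)$ is the variety of tuples of isomorphisms $x_i\colon V_{i+1}\to V_i$ with product $1$, and we write $H^*(M)$ and $K(M)$ accordingly. The determinants depend on a choice of bases. Another choice only multiplies all Frobenius eigenvalues by one root of unity, which is $1$ for trivial characters.

\begin{lemma}\label{average}
Let a vector group $U$ act on a subvariety $Y\subset X$, preserving each $\det x_i$. Suppose that $f(v\cdot x)=f(x)+\lambda_x(v)$ with $\lambda_x$ linear. Then $H^*_c(Y,\cL)=H^*_c(Y_0,\cL)$, where $Y_0=\{x\in Y:\lambda_x=0\}$.
\end{lemma}

\begin{proof}
The open set $Y'=Y\setminus Y_0$ is $U$-stable. The compactly supported cohomology of the pullback of $\cL$ under the action $U\times Y'\to Y'$ is a shift and twist of $H^*_c(Y',\cL)$. It also vanishes, since it vanishes on each fibre of the projection to $Y'$.
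\end{proof}

Let $M=M'\oplus M''$ be any decomposition of a balanced module, and let $\xi_i\colon V'_{i+1}\to V''_i$ be the corresponding block of $x_i$. The group $U=\bigoplus_i\Hom(V''_i,V'_i)$ acts on $X$ by $x_i\mapsto(1+v_i)x_i(1-v_{i+1})$. As $v_{i+1}a_iv_i=0$, Lemma \ref{average} applies with
\begin{equation}\label{eqlinear}
\lambda_x(v)=\sum_i\tr\bigl((a'_iv_i-v_{i+1}a''_i)\xi_i\bigr).
\end{equation}

\begin{lemma}\label{split}
If $M',M''$ are balanced of sizes $n',n''$ and $\Hom(M'',M')=0$, then $H^*(M'\oplus M'')\cong H^*(M')\otimes H^*(M'')[-2\rho](-\rho)$ with $\rho=(m-1)n'n''$.
\end{lemma}

\begin{proof}
The map $v\mapsto(a'_iv_i-v_{i+1}a''_i)_i$ is injective, hence bijective by dimension. So \eqref{eqlinear} vanishes exactly when all $\xi_i=0$. This locus is $X(M')\times X(M'')\times\mathbb A^\rho$, and $\cL$ does not involve the last factor.
\end{proof}

Without the condition on homomorphisms an inequality remains.

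\begin{lemma}\label{local}
Let $M',M''$ be balanced. The number of eigenvalues with a given excess and a given parity of the degree is at least as large for $H^*(M'\oplus M'')$ as for $H^*(M')\otimes H^*(M'')$.
\end{lemma}

\begin{proof}
Let $\Gm$ act on $X$ by scaling $M'$. The action preserves $f$ and each $\det x_i$, and its fixed locus is $X^0=X(M')\times X(M'')$. For $D$ large put $X_D=(X\times(\mathbb A^{D+1}\setminus0))/\Gm$, and take $2\dim X<i\leq2D$. The Leray spectral sequence of the Zariski locally trivial fibration $X_D\to\mathbb P^D$ shows that the eigenvalues on $H^i_c(X_D,\cL)$ form a submultiset of those on $\bigoplus_hH^{i-2h}_c(X,\cL)(-h)$.

The entries of the off-diagonal blocks have weights $\pm1$. Stratify $X\setminus X^0$ by the first such entry that is nonzero. Each stratum has the form $\Gm\times Y$ and contributes $Y\times(\mathbb A^{D+1}\setminus0)$ to $X_D$. This has no compactly supported cohomology in degrees $i$ and $i+1$. Hence
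\[H^i_c(X_D,\cL)=H^i_c(X^0\times\mathbb P^D,\cL)=\bigoplus_hH^{i-2h}_c(X^0,\cL)(-h).\qedhere\]
\end{proof}

\begin{lemma}\label{string}
If $M$ has a string of type $(i,j)$ with $i\neq j$, then $H^*(M)$ has $H^*_c(\Gm,\cL_{\chi_j/\chi_i})$ as a tensor factor. In particular it vanishes if $\chi_i\neq\chi_j$.
\end{lemma}

\begin{proof}
Scaling this string by $z$ is an automorphism of $M$, so its action on $X$ preserves $f$. It multiplies $\det x_j$ by $z$ and $\det x_i$ by $z^{-1}$, and fixes the other determinants. Thus $X\cong\Gm\times\{\det x_j=1\}$, and the K\"unneth formula applies.
\end{proof}

The next lemma lowers the size by one. Given a line $L\subset\ker a_j$, let $\mathcal R$ be the variety of balanced submodules $R\subset M$ of size $1$ with $R_j=L$. Put $X^R=\{x\in X:x_iR_{i+1}=R_i\text{ for all }i\}$. In adapted bases,
\begin{equation}\label{eqXR}
X^R\cong X(R)\times X(M/R)\times\mathbb A^{(m-1)(n-1)},
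\end{equation}
and $\cL$ is the external product of the sheaves on the first two factors.

\begin{lemma}\label{line}
We have $H^*(M)=H^*_c(X',\cL)$, where $X'=\bigcup_{R\in\mathcal R}X^R$.
\end{lemma}

\begin{proof}
For $x\in X$ define lines by $L_j=L$ and $L_i=x_iL_{i+1}$. This maps $X$ to a product of projective spaces, and $X'$ is the preimage of $\mathcal R$. We show that the cohomology of each fibre over a geometric point outside $\mathcal R$ vanishes. Since $a_jL_j=0$, there is an $i$ with $a_iL_i\subset L_{i+1}$ and $a_{i-1}L_{i-1}\not\subset L_i$. Let $v\in\Hom(V_i/L_i,L_i)$ act on the fibre by $x_i\mapsto(1+v)x_i$ and $x_{i-1}\mapsto x_{i-1}(1-v)$. Then
\[\lambda_x(v)=\tr(vx_ia_i)-\tr(va_{i-1}x_{i-1}).\]
The map $x_ia_i$ preserves $L_i$ and $a_{i-1}x_{i-1}$ does not. So $\lambda_x\neq0$ on the whole fibre, and Lemma \ref{average} applies.
\end{proof}

\begin{lemma}\label{rankone}
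Let $M$ be nilpotent, with strings of the types $(j,j)$ only. Suppose that the characters at the singular arrows are pairwise distinct. Then $H^*(M)$ is one-dimensional, of excess $-\sum_jn_j(m_j-1)$. Its degree is at least $(m-1)n^2$, with equality if and only if at most one arrow is singular.
\end{lemma}

\begin{proof}
If $n=1$, exactly one arrow $a_j$ vanishes. Eliminating $x_j$ gives
\[H^*(M)=\bigotimes_{i\neq j}H^1_c(\Gm,\cL_\psi(a_ix)\otimes\cL_{\chi_i/\chi_j}),\]
a line in degree $m-1$ of weight $m-m_j$, as required.

In general let $\Sigma$ be a shortest string of $M$, with type $(j,j)$ and basis $(e_h)$. Apply Lemma \ref{line} with $L=\langle e_1\rangle$. If an arrow other than $a_j$ vanishes on $R\in\mathcal R$, then $R$ has a string whose type consists of two different singular arrows of $M$. Such $R$ contribute nothing, by \eqref{eqXR} and Lemma \ref{string}. The remaining $R$ are the submodules $R_v$ generated by $e_m+v$, where $v$ runs over the kernel $U\subset V_{j+1}$ of the composite $V_{j+1}\to V_j$ of $m-1$ arrows.

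The space $U$ has a basis consisting of one vector $e'_t$, with $t<m$, from each string $\Sigma'$ of type other than $(j,j)$. Since $\Sigma$ is shortest, $e_h\mapsto e'_{h-m+t}$ defines a homomorphism $\Sigma\to\Sigma'$, where vectors with index $\leq0$ are zero. It kills $e_1$ and sends $e_m$ to $e'_t$. Adding linear combinations of these maps to the identity, we get an algebraic family of unipotent automorphisms $g_v$ of $M$ with $g_vR_0=R_v$. Therefore $\bigcup_vX^{R_v}\cong U\times X^{R_0}$, compatibly with $\cL$, and
\[H^*(M)\cong H^*(R_0)\otimes H^*(M/R_0)[-2\rho](-\rho),\quad\rho=(m-1)(n-1)+\dim U.\]
As $U=0$ exactly when $a_j$ is the only singular arrow, the lemma follows by induction.
\end{proof}

We now let $M$ vary. Let $\mathcal M$ be the moduli stack of modules. Its components are quotients of vector spaces by products of general linear groups, so complexes on it are equivariant complexes. For trivial characters let $\cK_n$ be the direct image with compact support of $\cL$ on the component of balanced modules of size $n$, normalized so that its stalks are
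\[\cK_n(M)=R\Gamma_c(X(M),\cL)[(m-1)n^2]\bigl((m-1)\tbinom n2\bigr).\]
The stack of exact sequences $0\to R\to M\to C\to0$ has a smooth map $(R,C)$ to $\mathcal M\times\mathcal M$ and a proper map $M$ to $\mathcal M$. Pulling back $\mathcal A\boxtimes\mathcal B$ along the first and pushing forward along the second defines the convolution $\mathcal A*\mathcal B$.

We need the following standard facts.

\emph{Springer theory} \cite{BM}, \cite[Chapter VI]{KW}. Let $\Spr$ be the direct image of $\Ql$ under the Springer resolution of the nilpotent cone $\mathcal N\subset M_n$. It is a shifted perverse sheaf. Its endomorphism algebra is $\Ql[\mathfrak S_n]$, with the action of $\mathfrak S_n$ defined over $\mathbb F_q$. The skyscraper sheaf $\delta_0[-2\nu](-\nu)$, where $\nu=\binom n2$, is a summand. The variety $\mathcal B_A$ of complete flags preserved by a matrix $A$ has pure cohomology of weight $0$ \cite{Sp}.

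\emph{Kloosterman sheaves} \cite[Theorems 4.1.1 and 7.4.3]{Ka}. For $n=1$ and $c\neq0$, the space $W_c=H^*(1,\dots,1,c)$ has dimension $m$, lies in degree $m-1$ and has weight $m-1$. For trivial characters these spaces form a lisse sheaf on $\Gm$. Its inertia at $0$ is unipotent with one Jordan block, and Frobenius is trivial on the invariants.

\begin{lemma}\label{summand}
For trivial characters, $\cK_n$ is a summand of $\cK_1^{*n}$. For arbitrary characters, if $A$ has the single eigenvalue $c\in\mathbb F_q^\times$, then $H^i(1,\dots,1,A)$ is a summand of $H^{i-(m-1)n^2}(\mathcal B_A)\otimes W_c^{\otimes n}(-(m-1)\nu)$.
\end{lemma}

\begin{proof}
Let $\widetilde X$ parametrize complete flags $F_i$ in the $V_i$ together with isomorphisms $x_i$ such that $x_iF_{i+1}=F_i$ and $x_1\cdots x_m$ is unipotent. Define $\cL$ on it by the same formula. Forgetting the flags is a base change of the Springer resolution, along $x\mapsto x_1\cdots x_m-1$. So $R\Gamma_c(X,\cL)[-2\nu](-\nu)$ is a summand of $R\Gamma_c(\widetilde X,\cL)$, and this holds in families.

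Fix the flags and the maps that the $x_i$ induce on the graded pieces. What remains is an affine space of dimension $m\nu$, on which the determinants are constant and $f$ is affine linear. Moreover $f$ is constant on it exactly when all $a_i$ respect the flags. Integrating over this space therefore restricts us to flags of submodules, and introduces $[-2m\nu](-m\nu)$. Integrating next over the maps on the graded pieces gives the tensor product of the cohomologies of the $n$ graded pieces of $M$. Both statements follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpurity}, first part]
The condition for nonvanishing is necessary by Lemma \ref{string}. Assume that it holds. We may extend $\mathbb F_q$ so that it contains the eigenvalues of $A$. By Lemma \ref{split}, $H^*(M)$ is then a shifted and twisted tensor product of $H^*(M^0)$ and one factor for each nonzero eigenvalue.

Consider such a factor, so that $M\cong(1,\dots,1,A)$ with a single eigenvalue $c\neq0$. By Lemma \ref{summand} it is pure of weight $0$ and vanishes below the middle degree. If $A$ has one Jordan block, then $\mathcal B_A$ is a point and only the middle degree occurs. By \cite[Theorem 1.2]{Ze}, the sum over $\mathbb F_{q^r}$ has absolute value
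\[q^{r(m-1)\nu}\Bigl|\sum_{\lambda\vdash n}N_\lambda\,\mathsf m_\lambda(\omega_1^r,\dots,\omega_m^r)\Bigr|.\]
Here the $\omega_h$ are the eigenvalues on $W_c$, the $\mathsf m_\lambda$ are the monomial symmetric polynomials, and $N_\lambda$ counts the $A$-stable flags of type $\lambda$ over $\mathbb F_{q^r}$. For infinitely many $r$, all $\omega_h^r$ have argument in $[-\pi/3n,\pi/3n]$. For these $r$ the term $\lambda=(n)$ shows that the sum is nonzero. If $A$ has several Jordan blocks, then $N_{(n-1,1)}\geq q^r$, and the sum is too large to come from the middle degree. In particular $H^*(M^\times)$ is always nonzero.

If the characters at the singular arrows are pairwise distinct, all strings have types $(j,j)$, and Lemma \ref{rankone} applies to $M^0$. All the factors are then nonzero, pure, and zero below their middle degrees. This proves the theorem in that case.
\end{proof}

For the rest of this section the characters are trivial.

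\begin{proof}[Proof of Theorem \ref{thmnearby}]
Let $\mathcal D_n\subset\mathcal M\times\mathbb A^1$ be the closed substack of pairs $(M,c)$ with $M$ balanced of size $n$ and $A-c$ nilpotent. Let $\mathbf 1_n$ be its constant sheaf. We regard $\cK_n$ and $\cK_1^{*n}$ as complexes on $\mathcal D_n$, and take convolutions fibrewise over $\mathbb A^1$. The functor $\Psi$ commutes with smooth pullback, proper pushforward and external products \cite[\S4]{Il}. Hence it commutes with convolution, compatibly with the specialization maps $\mathcal A|_{c=0}\to\Psi\mathcal A$. Fix a Frobenius lift $\Fr$ in the decomposition group at $c=0$. We construct an isomorphism
\begin{equation}\label{eqnearby}
\cK_n|_{c=0}\cong\Psi(\mathbf 1_n)
\end{equation}
over $\overline{\mathbb F}_q$ which commutes with $\Fr$.

The open substack $\mathcal D_n^\circ$ where $a_1,\dots,a_{m-1}$ are invertible contains the locus $c\neq0$. It is isomorphic to $[\mathcal N/GL_n]\times\mathbb A^1$ via $(A-c,c)$. On it
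\[\mathbf 1_1^{*n}=\Spr\boxtimes\Ql,\qquad\cK_1^{*n}=\Spr\boxtimes\Kl^{\otimes n},\]
where $\Kl$ is the sheaf on $\mathbb A^1$ with stalks $\cK_1(1,\dots,1,c)$. Its stalk at $0$ is $\Ql$. By Lemmas \ref{summand} and \ref{rankone}, the restriction of $\cK_n$ to $\mathcal D_n^\circ\cap\{c=0\}$ is a summand of $\Spr$ whose stalks are lines in degree $0$. It is therefore $\mathcal H^0(\Spr)$, that is,
\begin{equation}\label{eqconstant}
\cK_n=\Ql\quad\text{on nilpotent modules with $a_1,\dots,a_{m-1}$ invertible.}
\end{equation}

Let $W$ be the geometric generic stalk of $\Kl$. The eigenvalues of $\Fr$ on $W$ are $1,q,\dots,q^{m-1}$, and the eigenspace for $1$ is the line of inertia invariants. Let $\tau\colon W\to\Ql$ be the $\Fr$-equivariant projection onto this line. Define
\[\sigma_n\colon\cK_1^{*n}|_{c=0}\longrightarrow\Psi(\cK_1^{*n})=\Psi(\mathbf 1_1^{*n})\otimes W^{\otimes n}\xrightarrow{1\otimes\tau^{\otimes n}}\Psi(\mathbf 1_1^{*n}).\]
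Then $\sigma_n=\sigma_1^{*n}$.

We claim that $\sigma_1$ is an isomorphism. Here $c=a_1\cdots a_m$ on $\mathbb A^m$. Let $R$ be a point with exactly $z\geq1$ zero coordinates. The stalk of $\Psi(\mathbf 1_1)$ at $R$ has the cohomology of a torus of dimension $z-1$ \cite[\S3]{Il}. The torus $G\subset\Aut(R)$ which scales all strings of $R$ but one has the same dimension. We have $X(R)\cong G\times\Gm^{m-z}$, where $G$ acts by translation on the first factor and $f=\sum a_ix_i$ depends only on the second. So both stalks have total dimension $2^{z-1}$, and it suffices to prove injectivity.

As $\sigma_1$ is equivariant, it induces on the stalks a map of modules over the exterior algebra $H_*(G)$. By Poincar\'e duality on $G$, the source is free of rank one, and its socle is $\mathcal H^0(\cK_1)_R$. So we only need injectivity on $\mathcal H^0$. Now $\cK_1[m]$ is the Fourier transform of the irreducible perverse sheaf $\Ql[m-1]$ on the closed subvariety $x_1\cdots x_m=1$ of $\mathbb A^m$. It is therefore irreducible \cite[Chapter III, \S8]{KW}, and is the intermediate extension of its restriction to $c\neq0$. Thus $\mathcal H^0(\cK_1)_R$ injects into the inertia invariants of $W$, on which $\tau$ is injective. This proves the claim, and so $\sigma_n$ is an isomorphism.

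Let $\epsilon$ be an idempotent of $\cK_1^{*n}$ with image $\cK_n$, as provided by Lemma \ref{summand}. Neither $\Spr$ nor $\Kl^{\otimes n}$ has negative self-extensions. By the K\"unneth formula we can therefore write, on $\mathcal D_n^\circ$,
\[\epsilon=\sum_{w\in\mathfrak S_n}w\boxtimes\epsilon_w,\]
where the $\epsilon_w$ are endomorphisms of $\Kl^{\otimes n}$ commuting with Frobenius. The stalk of $\Kl^{\otimes n}$ at $0$ is the eigenspace of the simple eigenvalue $1$ of $\Fr$ on $W^{\otimes n}$. If $\epsilon_w$ acts on it by the scalar $c_w$, then $\tau^{\otimes n}\epsilon_w=c_w\tau^{\otimes n}$. Hence $\sigma_n\epsilon=\Psi(\bar\epsilon)\sigma_n$, where $\bar\epsilon=\sum_wc_ww$. But $\bar\epsilon$ is the restriction of $\epsilon$ to $\mathcal D_n^\circ\cap\{c=0\}$. By \eqref{eqconstant} it is an idempotent of $\Spr$ with image $\Ql$. So $\sigma_n$ restricts to \eqref{eqnearby}.
\end{proof}

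\begin{corollary}\label{central}
Let $\mathcal P$ be a complex on $\mathcal M$ supported on nilpotent modules. At every nilpotent module, the stalks of $\mathcal P*\cK_n$ and $\cK_n*\mathcal P$ are isomorphic, compatibly with Frobenius.
\end{corollary}

\begin{proof}
Regard $\mathcal P$ as constant along $\mathbb A^1$. By \eqref{eqnearby}, the two complexes restrict on the nilpotent locus to $\Psi(\mathcal P*\mathbf 1_n)$ and $\Psi(\mathbf 1_n*\mathcal P)$. An extension between a nilpotent and an invertible module, in either order, has a unique splitting. So over $c\neq0$ both convolutions are the direct image of $\mathcal P\boxtimes\mathbf 1_n$ under the direct sum map.
\end{proof}

Now let $m=2$, and let $M=M'\oplus M''$ be as in Theorem \ref{thmpairs}. Let $N$ be $M''$ with its two vertices interchanged. Thus all strings of $M'$ and of $N$ end at the vertex $2$; equivalently, their arrow from $1$ to $2$ is injective. Given a finitely supported sequence $k$ with $k_1=d$ and $k_l\geq k_{l+2}\geq 0$, let $T_k$ be the module of the same kind with $k_l-k_{l+2}$ strings of length $l$. Its total dimension is $t=2\sum_lk_l-d$. Put
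\[Z_k=\bigl(\Sur(M',T_k)\times\Sur(N,T_k)\bigr)/\Aut(T_k),\]
where $\Sur$ denotes the variety of surjective homomorphisms. In other words, $Z_k$ parametrizes submodules $R\subset M'$ with $M'/R\cong T_k$, together with a surjection $N\to M'/R$.

\begin{lemma}\label{strata}
The complex $\cK_n(M)$ is a successive extension of complexes, one for each $k$, with cohomology $H^*_c(Z_k)[d^2]\bigl((d^2-t)/2\bigr)$.
\end{lemma}

\begin{proof}
Write $x=x_1$ and $y=x_2=x^{-1}$. The form \eqref{eqlinear} vanishes exactly when the blocks $\xi_2\colon V_1'\to V_2''$ and $\xi_1\colon V_2'\to V_1''$ define a homomorphism $\phi\colon M'\to N$. By Lemma \ref{average} we may restrict to this locus. Let $R=\ker\phi$ and $T=M'/R$. Let $I\subset M''$ be the image of $\phi$, and put $S=M'\oplus I$ and $C=M/S$. Then
\[R_1=V_1'\cap xV_2',\quad R_2=V_2'\cap yV_1',\quad S_1=V_1'+xV_2',\quad S_2=V_2'+yV_1'.\]
So $xR_2=R_1$ and $xS_2=S_1$. In particular $R$ and $C$ are balanced, say of sizes $n_R$ and $n_C$. It follows that $\dim T_2-\dim T_1=d$. As $T$ embeds in $N$, it is isomorphic to some $T_k$. We stratify by $k$, and let $Y_k\subset\Hom(M',N)$ be the locus where the image is isomorphic to $T_k$.

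Fix $\phi\in Y_k$, and use it to identify $I_1=T_2$ and $I_2=T_1$. The maps induced by $x,y$ on $S/R=T\oplus I$ are mutually inverse, and their lower left blocks are $1$. The solutions of these conditions are
\[\bar x=\begin{pmatrix}g&1+gh\\1&h\end{pmatrix},\qquad\bar y=\begin{pmatrix}-h&1+hg\\1&-g\end{pmatrix},\]
with arbitrary $g\colon T_2\to T_1$ and $h\colon T_1\to T_2$. Their contribution to $f$ is
\[\tr(a_Tg)+\tr(b_Th)-\tr(b_Th)-\tr(a_Tg)=0.\]
Conversely, any $x$ which preserves the filtration $R\subset S\subset M$ and induces such an $\bar x$ gives rise to $\phi$. Hence the stratum is a Zariski locally trivial bundle of affine spaces over the variety of triples $(\phi,x_R,x_C)$ with $\phi\in Y_k$, $x_R\in X(R)$ and $x_C\in X(C)$, and on it $f=f(x_R)+f(x_C)$. The fibres have dimension
\[2\dim T_1\dim T_2+n_Rt+n_Rn_C+tn_C=\tfrac12(n^2-n_R^2-n_C^2-d^2),\]
since $n=n_R+t+n_C$.

The arrow $a$ is injective on $R$, hence invertible, so $\cK_{n_R}(R)$ is the constant sheaf by \eqref{eqconstant}. Interchanging the vertices does not affect $\cK_{n_C}$. With our normalizations the stratum therefore contributes
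\[R\Gamma_c\bigl(Y_k,\cK_{n_C}(\operatorname{coker}\phi)\bigr)[d^2]\bigl((d^2-t)/2\bigr).\]

Let $Q$ be the variety of $R\subset M'$ with $M'/R\cong T_k$. Let $\mathcal P$ be the direct image with compact support of $\Ql$ under the map $Q\to\mathcal M$, $R\mapsto M'/R$. By base change,
\[(\mathcal P*\cK_{n_C})_N=R\Gamma_c\bigl(Y_k,\cK_{n_C}(\operatorname{coker}\phi)\bigr),\qquad(\cK_{n_C}*\mathcal P)_N=R\Gamma_c\bigl(Z_k,\cK_{n_C}(R')\bigr),\]
where $R'$ is the kernel of $N\to M'/R$. These agree by Corollary \ref{central}. Finally $R'$ is a balanced submodule of $N$, so $\cK_{n_C}(R')$ is constant by \eqref{eqconstant}.
\end{proof}

\section{Combinatorial arguments}\label{scomb}

We keep the notation of Lemma \ref{strata}. To a graded space whose Frobenius eigenvalues are powers of $q$ we attach a Poincar\'e polynomial, in which an eigenvalue $q^w$ in degree $i$ counts as $s^{2w-i}u^{i-w}$. The shift $[1]$ multiplies it by $s/u$, and the twist $(-1)$ by $s^2/u$. Theorem \ref{thmpairs} says that the polynomial of $\cK_n(M)$ is $P$. Write $[j]=1+u+\dots+u^{j-1}$, and let $\Pi_k(s,u)$ be the product over $l$ in the $k$th term of $P$.

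\begin{lemma}\label{Zk}
The variety $Z_k$ is empty unless $k_l\leq\alpha_l$ for all $l$. In that case it is smooth and irreducible, and
\[\dim Z_k=\sum_l(k_l+k_{l+1})(\alpha_l+\beta_l-k_l).\]
The eigenvalues on $H^*(Z_k)$ are powers of $q$, and $\dim H^*(Z_k)\leq\Pi_k(1,1)$. If equality holds, the Poincar\'e polynomial of $H^*(Z_k)$ is $\Pi_k$. Equality does hold if $T_k$ has at most one string.
\end{lemma}

\begin{proof}
Consider strings of lengths $l',l$ which end at the vertex $2$. A homomorphism from the first to the second sends the generator to an arbitrary combination of the $e_h$ with $h\leq\min(l,l')$ and $h\equiv l'\pmod 2$. Since $T_k$ has $k_h+k_{h+1}$ strings of length at least $h$, we get
\[\dim\Hom(M',T_k)=\sum_h\mu'_h(k_h+k_{h+1}).\]
The same holds for $N$ and $T_k$ in place of $M'$, with $\mu''_h$ and $k_h$ in place of $\mu'_h$. This gives the dimension of $Z_k$ when it is nonempty.

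A homomorphism from $M'$ to a string of length $l$ induces a linear form on the top of $M'$, that is, on its quotient by the images of the arrows. These forms fill a space $\Phi_l$ of dimension $\mu'_l$, and we have $\Phi_{l+2}\subset\Phi_l$ and $\Phi_1\cap\Phi_2=0$. A homomorphism to $T_k$ is surjective exactly when the forms attached to the strings of $T_k$ are independent. The same applies to $N$. This gives the condition $k_l\leq\alpha_l$.

Let $\widetilde Z$ be the quotient of $\Sur(M',T_k)\times\Sur(N,T_k)$ by the torus which scales the strings of $T_k$. The group $\Aut(T_k)$ is an extension of $\prod_lGL_{k_l-k_{l+2}}$ by a connected unipotent group. So $\widetilde Z\to Z_k$ is a bundle of affine spaces over a product of flag bundles. The Poincar\'e polynomial of $\widetilde Z$ is thus that of $Z_k$ times $\prod_l[k_l-k_{l+2}]!$.

Now choose the components of the two surjections one string at a time, in decreasing order of length within each parity. The $i$th string of its parity has length $l$ when $k_{l+2}<i\leq k_l$. This exhibits $\widetilde Z$ as a tower of Zariski locally trivial fibrations. The fibre at the step $(l,i)$ is a vector bundle over
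\[\bigl((\mathbb A^{\alpha_l-i+1}\setminus0)\times(\mathbb A^{\beta_l-i+1}\setminus0)\bigr)/\Gm.\]
This variety is the complement of the zero section in a vector bundle of rank $\beta_l-i+1$ on $\mathbb P^{\alpha_l-i}$. The Euler class vanishes for degree reasons, so the Poincar\'e polynomial of the fibre is $[\alpha_l-i+1](1+su^{\beta_l-i})$. By the Leray spectral sequences, the polynomial of $\widetilde Z$ is bounded coefficientwise by the product of these, which is $\Pi_k\prod_l[k_l-k_{l+2}]!$. This bound is attained if the total dimensions agree, and also if the tower has at most one step. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpairs}]
First suppose that $H^*(Z_k)$ has the polynomial $\Pi_k$. By Poincar\'e duality, the $k$th piece in Lemma \ref{strata} then has the polynomial
\begin{equation}\label{eqterm}
s^tu^{\dim Z_k-(t+d^2)/2}\,\Pi_k(1/s,1/u).
\end{equation}
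Put $\gamma_l=\alpha_l+\beta_l$ and $\delta_l=k_l-k_{l+2}$. Each factor of $\Pi_k$ is palindromic, so $\Pi_k(1/s,1/u)=s^{-k_1-k_2}u^{-D}\Pi_k(s,u)$ with $D=\sum_l\bigl(\delta_l(\gamma_l-2k_l)+\binom{\delta_l}2\bigr)$. Since $\delta_lk_l-\binom{\delta_l}2=\binom{k_l+1}2-\binom{k_{l+2}+1}2$, we find
\[\dim Z_k-D=\sum_l(k_{l+1}+k_{l+2})(\gamma_l-k_l)+\binom{d+1}2+\binom{k_2+1}2.\]
Subtracting $(t+d^2)/2=\sum_lk_l+\binom d2$ leaves $E(k)$. Also $t-k_1-k_2=k_2+2\sum_{l\geq3}k_l$. So \eqref{eqterm} is the $k$th term of $P$.

Next we prove the identity \eqref{eqproduct}. Exactly $\alpha_l$ of the $\Lambda_i$ lie in $\{l,l+2,\dots\}$. Consider tuples $(\theta_i)$ with $0\leq\theta_i\leq\Lambda_i$ and $\theta_i\equiv\Lambda_i\pmod2$. Choosing the indices with $\theta_i=l$ for decreasing $l$, we see that $\prod_l\binom{\alpha_l-k_{l+2}}{k_l-k_{l+2}}$ counts those tuples which have $\delta_l$ entries equal to $l$ for each $l\geq1$. Such a tuple has sum $t$ and $k_1+k_2$ nonzero entries. Hence
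\[P(s,1)=\sum_\theta\prod_{\theta_i>0}(s^{\theta_i-1}+s^{\theta_i})=\prod_i(1+s+\dots+s^{\Lambda_i}).\]

Suppose now that $M$ consists of one matched pair of strings, with smaller length $\Lambda\geq0$. Then every $T_k$ that occurs has at most one string, so \eqref{eqterm} applies by Lemma \ref{Zk}. Here $E(k)=0$ and $P=1+s+\dots+s^\Lambda$. The Frobenius eigenvalues $1,q,\dots,q^\Lambda$ of the pieces are distinct. All connecting maps therefore vanish, and the theorem holds for $M$.

In general $M$ is the direct sum of its matched pairs, each of which is balanced. Lemmas \ref{local}, \ref{strata} and \ref{Zk} give
\[\prod_i(\Lambda_i+1)\leq\dim H^*(M)\leq\sum_k\dim H^*_c(Z_k)\leq\sum_k\Pi_k(1,1)=P(1,1).\]
By \eqref{eqproduct} the two ends are equal. Equality in the third inequality shows that each $H^*(Z_k)$ has the polynomial $\Pi_k$. Equality in the second shows that all connecting maps vanish. So the polynomial of $\cK_n(M)$ is the sum of the terms \eqref{eqterm}, which is $P$.
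\end{proof}

\begin{proof}[Proof of Corollary \ref{corsize}]
Let $ba$ be nilpotent. By Lemma \ref{strata},
\[K(a,b)=(-1)^{n+d}q^{\binom n2}\sum_kq^{(t-d^2)/2}\,\#Z_k(\mathbb F_q).\]
The $k$th term is a monic polynomial in $q$ of degree
\[\sum_l(k_l+k_{l+1})(\gamma_l-k_l)+\sum_lk_l-\binom{d+1}2.\]
If $k\neq\alpha$, take the least $l$ with $k_l<\alpha_l$, so that $l\geq 2$. Raising $k_l$ by one gives another admissible sequence. It raises the degree by $(\gamma_l-2k_l)+(\gamma_{l-1}-k_{l-1}-k_{l+1})>0$. So the term $k=\alpha$ dominates, and its degree is $\Delta$.

The exponent in the rank bound equals $\binom n2+B$, where
\[B=\binom{n-r+1}2+\binom{r+1}2-\binom{r-r'+1}2.\]
In the nilpotent case put $\sigma=\sum_{l\geq3}\gamma_l$. Then $n-r=d+\alpha_2$, $r=\beta_2+\sigma$ and $r'=\alpha_2+\sigma$. Therefore
\[B-\Delta=\sigma\beta_2+\binom{\sigma+1}2-\sum_{l\geq3}\alpha_l(\beta_{l-1}+\beta_l+1).\]
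The last sum is at most $\frac\sigma2(\beta_2+\sigma+1)$, so $\Delta\leq B$. Equality holds if $\sigma=0$, that is, if $ab=ba=0$. Such pairs exist whenever $r+r'\leq n$.

Finally, add an invertible summand of size $j$. By Lemma \ref{split} and the trivial bound $q^{j^2}$ for its sum, the quantity $|K|q^{-\binom n2}$ is multiplied by at most $q^{\binom{j+1}2}$. Meanwhile $B$ grows by at least $\binom{j+1}2$.
\end{proof}

It remains to treat tuples in which two singular matrices carry the same character.

\begin{proof}[Proof of Theorem \ref{thmpurity}, second part]
First let $M$ be a balanced nilpotent module whose singular arrows all carry the same character. Since $\prod_i\det x_i=1$, we may divide all the $\chi_i$ by it and assume that it is trivial. When $\chi_i\neq1$ the arrow $a_i$ is invertible, and we replace $\det x_i$ by $\det(a_ix_i)$. This only multiplies the eigenvalues by a root of unity.

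Let $g(\chi)$ denote the Gauss sum, so that $g(1)=-1$, and put $\Gamma=-\prod_ig(\chi_i)$. If $R$ has size $1$ and $z(R)\geq1$ zero arrows, then $K(R)=\Gamma(1-q)^{z(R)-1}$. Write $K(M)=\Gamma^nq^{(m-1)\binom n2}\kappa(M)$. Lemma \ref{line} and \eqref{eqXR} give
\begin{equation}\label{eqrecursion}
\kappa(0)=1,\qquad\kappa(M)=\sum_{R\in\mathcal R(\mathbb F_q)}(1-q)^{z(R)-1}\kappa(M/R).
\end{equation}
A point of $\mathcal R$ is obtained by choosing lines $R_{i-1}\subset a_{i-1}^{-1}(R_i)$ one after another, starting from $R_j=L$. Each preimage is nonzero, so the number of choices at each step is $1$ modulo $q$. By induction $\kappa(M)$ is an integer congruent to $1$ modulo $q$. Hence $H^*(M)\neq0$.

Now let $M$ be any balanced module satisfying the condition of the theorem. For each character $\chi$ let $M_\chi$ be the sum of its strings of types $(i,j)$ with $\chi_i=\chi_j=\chi$. The kernel and the cokernel of $a_i$ both come entirely from $M_{\chi_i}$, so each $M_\chi$ is balanced. We have shown that $M^\times$ and all the $M_\chi$ have nonzero cohomology. By Lemma \ref{local}, so does $M$.

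Suppose finally that $a_i,a_j$ are singular, with $i\neq j$ and $\chi_i=\chi_j$. It suffices to find two eigenvalues with different excesses, in degrees of opposite parity. If some string has a type with two different indices, Lemma \ref{string} gives the tensor factor $H^*_c(\Gm,\Ql)$, and we are done.

Otherwise $M$ has a summand $M_1$ consisting of a string of type $(i,i)$ and a string of type $(j,j)$. The recursion \eqref{eqrecursion} does not involve the characters, and it is unchanged when an invertible arrow is contracted. So Theorem \ref{thmpairs} gives
\[\kappa(M_1)=1-q+q^2-\dots+q^\Lambda\]
for some even $\Lambda\geq2$, and likewise over every extension of $\mathbb F_q$. By the Hasse--Davenport relation, the sum over $\mathbb F_{q^r}$ is $\pm\sum_{h=0}^\Lambda(-1)^h(\omega q^h)^r$, where the sign and $\omega\neq0$ do not depend on $r$. Hence $\omega$ and $\omega q$ are eigenvalues on $H^*(M_1)$ in degrees of opposite parity, and their excesses differ by an odd number. The complement of $M_1$ satisfies the condition of the theorem, so it has nonzero cohomology. Lemma \ref{local} now provides the two required eigenvalues on $H^*(M)$.
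\end{proof}

\end{document}
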